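\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A sharp Marstrand theorem for subsets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F\subset\Z$ be regular and compatible in the sense of Lima and Moreira, and let $s$ be the sum of their counting dimensions. We prove that $E+\fl{\la F}$ has positive upper Banach density for Lebesgue almost every $\la$ already in the critical case $s=1$, and that it contains arbitrarily long intervals for almost every $\la$ if $s>1$. We also find the optimal bound for the Hausdorff dimension of the exceptional parameters, for every prescribed loss of counting dimension. Regularity and compatibility can be replaced by a lower bound on the size of $E\times F$, and the results on density and intervals extend to projections of arbitrary subsets of $\Z^d$.
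\end{abstract}

\maketitle

\section{Introduction}

This paper settles the critical case of Marstrand's theorem for subsets of the integers, and determines how large its set of exceptional parameters can be.

Let $K\subset\R^2$ be compact and $P_\la(x,y)=x+\la y$. Marstrand \cite{Ma} proved that, for almost every $\la$, the set $P_\la K$ has Hausdorff dimension $\min\{1,\hd K\}$, and has positive length if $\hd K>1$. The strict inequality is needed: by a theorem of Besicovitch, almost every projection of a purely unrectifiable set of finite length is null. The dimension of the set of exceptional $\la$ was bounded by Kaufman \cite{Ka} and Falconer \cite{Fa1}, and the optimal bound is due to Ren and Wang \cite{RW}, who built on work of Orponen and Shmerkin \cite{OS}.

In the discrete theory, the size of a set $A\subset\Z^d$ is given by its {\it counting dimension} and its {\it counting $s$-measures}
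$$D(A)=\limsup_{\|Q\|\to\infty}\frac{\log|A\cap Q|}{\log\|Q\|}\,,\qquad H_s(A)=\limsup_{\|Q\|\to\infty}\frac{|A\cap Q|}{\|Q\|^s}\,,$$
where $Q$ is a cube of $\Z^d$ of side $\|Q\|$. The {\it upper Banach density} of $A$ is $d^*(A)=H_d(A)$. We call $A$ {\it thick} if it contains arbitrarily large cubes; this is the same as $d^*(A)=1$.

Lima and Moreira \cite[Theorem 1.2]{LM} proved that if $E,F\subset\Z$ are regular and compatible (see \S\ref{sub dimension}) and $s=D(E)+D(F)$, then for almost every $\la$ the set $E+\fl{\la F}$ has counting dimension at least $\min\{1,s\}$, and has positive upper Banach density if $s>1$. Glasscock \cite[Theorem C]{Gl} removed the regularity and the product structure: if $H_s(A)>0$ and $s\neq m$, then almost every projection of $A$ to $\R^m$ has positive counting $\min\{m,s\}$-measure. Later work gave projection theorems for other large-scale dimensions \cite{DS,LX}, and sumset theorems for sets defined by digits in independent bases \cite{GMR}.

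Both \cite{LM} and \cite{Gl} leave out the critical case of the density statement, which is the case where its Euclidean model is false. We show that in the integers it is true, and that above the critical dimension the density is in fact equal to one. For polynomial sets this reads as follows.

\begin{theorem}\label{thm polynomial}
Let $p_0,\ldots,p_k\in\Z[x]$ have degrees $d_i>0$, where $k\ge1$. Put $E_i=p_i(\Z)$, $s=\frac1{d_0}+\cdots+\frac1{d_k}$ and
$$S_\la=E_0+\fl{\la_1E_1}+\cdots+\fl{\la_kE_k}.$$
If $s\ge1$, then $d^*(S_\la)>0$ for all $\la\in\R^k$ outside a Lebesgue null set of Hausdorff dimension at most $k+1-s$. If $s>1$, then $S_\la$ is thick for Lebesgue almost every $\la\in\R^k$.
\end{theorem}

For two squares, the density statement also follows from the pair correlation theorem of \cite{EMM}. Our main result uses no arithmetic structure. Below, $\cH^t$ denotes $t$-dimensional Hausdorff measure.

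\begin{theorem}\label{main thm}
Let $E,F\subset\Z$ and $s>0$ satisfy $H_s(E\times F)>0$. This holds with $s=D(E)+D(F)$ if $E,F$ are regular and compatible.
\begin{enumerate}[(a)]
\item If $0\le u\le\min\{1,s\}$, then
$$\hd\{\la\in\R:D(E+\fl{\la F})<u\}\le\max\{0,2u-s\}.$$
\item If $s\ge1$, then $E+\fl{\la F}$ has positive upper Banach density for all $\la$ outside a set of zero $\cH^{2-s}$-measure.
\item If $s>1$, then $E+\fl{\la F}$ contains arbitrarily long intervals for all $\la$ outside a set of $\sigma$-finite $\cH^{2-s}$-measure.
\end{enumerate}
In particular, the conclusions of (b) and (c) hold for Lebesgue almost every $\la$.
\end{theorem}

No parameter $\la\ne0$ is exceptional in (a) when $u\le\max\{D(E),D(F)\}$, since the sum contains translates of $E$ and of $\fl{\la F}$. In the whole remaining range the bound is attained, and by a single pair of sets.

\begin{theorem}\label{thm sharp}
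Let $\al,\be\in(0,1)$ and $s=\al+\be$. There are regular compatible sets $E,F\subset\Z$ with $D(E)=\al$ and $D(F)=\be$ such that
$$\hd\{\la\in\R:D(E+\fl{\la F})<u\}=2u-s$$
whenever $\max\{\al,\be\}<u\le\min\{1,s\}$.
\end{theorem}

The case $u=1$ shows that the exponent $2-s$ in (b) and (c) cannot be lowered. The thresholds are also exact. In (b), the linear growth required by $H_1(E\times F)>0$ cannot be replaced by any sublinear growth (\S\ref{sub sublinear}). For $s=1$ the sum need not be thick, as $E=2\Z$, $F=\{0\}$ shows.

Parts (b) and (c) are a special case of a theorem on projections. Let $d=m+\ell$ with $m,\ell\ge1$. For a real $m\times\ell$ matrix $M$, define $P_M:\R^m\times\R^\ell\to\R^m$ by $P_M(x,y)=x+My$.

\begin{theorem}\label{thm projections}
Let $A\subset\Z^d$ and $s\ge m$ satisfy $H_s(A)>0$, and put $t=m\ell+m-s$.
\begin{enumerate}[(a)]
\item The set of $M$ such that $d^*(\fl{P_MA})=0$ has zero $\cH^t$-measure.
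\item The set of $M$ such that $\fl{P_MA}$ is not thick has $\sigma$-finite $\cH^t$-measure. It has zero $\cH^t$-measure if $H_s(A)=\infty$.
\end{enumerate}
\end{theorem}

For $s=m$, part (a) removes the restriction $s\ne m$ from Glasscock's theorem. (He allows $A\subset\R^d$, but rounding $A$ moves each projection by a bounded distance.) The exponent $t$ is optimal for all $m\le s<d$, see \S\ref{sub higher}.

Here is the idea behind Theorem \ref{thm projections}. The usual proof of a Marstrand theorem bounds the $L^2$ norm of the projected counting measure, and at the critical dimension this bound loses a logarithm. The loss comes from low frequencies. If the projection is not thick, then it has gaps at bounded distances, so the $L^2$ norm is controlled by the high frequencies, for which there is no loss. This is in the spirit of the large sieve and of the high-low method \cite{GSW,GGG}, and our average over $M$ is a lattice version of the Fourier computations of \cite{Ka,Fa1}. The proof is self-contained. Theorem \ref{main thm}(a), by contrast, is deduced from the theorem of Ren and Wang through a transference principle. The examples adapt the lattice constructions of Kaufman and Mattila \cite{KM}.

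Notation and quoted results are in \S\ref{section preliminaries}. The examples that show optimality are in \S\ref{section examples}. The main estimate, for finite sets, is in \S\ref{section gaps}. The theorems are proved in \S\ref{section proofs}, where we also show that sums of integer Cantor sets are typically thick even at the critical dimension. What remains open is described in \S\ref{section remarks}.

\section{Preliminaries}\label{section preliminaries}

\subsection{General notation}

For a finite set, $|\cdot|$ is the cardinality. For a vector or a matrix, it is the largest absolute value of an entry. The integer part $\fl{\cdot}$ is applied to each coordinate of a vector and to each element of a set. Cubes have sides parallel to the axes, and a cube of $\Z^d$ of side $N$ is a product of $d$ blocks of $N$ consecutive integers. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

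\subsection{Counting dimension}\label{sub dimension}

Following \cite{LM}, a set $E\subset\Z$ is {\it regular} if $0<H_{D(E)}(E)<\infty$. Two regular sets $E,F$ are {\it compatible} if there are intervals with $|I_n|\sim|J_n|\to\infty$ such that $|E\cap I_n|\gtrsim|I_n|^{D(E)}$ and $|F\cap J_n|\gtrsim|J_n|^{D(F)}$. Enlarging the shorter of $I_n,J_n$ shows that $H_{D(E)+D(F)}(E\times F)>0$ in this case.

The following facts are immediate from the definitions.
\begin{enumerate}[(i)]
\item If $v>D(A)$, then $|A\cap Q|\lesssim\|Q\|^v$ for all cubes $Q$. If $v<D(A)$, then $H_v(A)=\infty$.
\item $D(A\cup A')=\max\{D(A),D(A')\}$ and $d^*(A\cup A')\le d^*(A)+d^*(A')$.
\item If $d^*(A)=0$ and $A'$ lies within a bounded distance of $A$, then $d^*(A')=0$.
\end{enumerate}

\subsection{Euclidean projections}

The map $P_\la$ is a multiple of the orthogonal projection onto the line spanned by $(1,\la)$, and this line depends on $\la$ in a locally bi-Lipschitz way. So the next two theorems can be stated in terms of $\la$.

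\begin{theorem}[{Ren and Wang \cite[Theorem 1.2]{RW}}]\label{thm RW}
If $K\subset\R^2$ is a Borel set and $0\le u\le\min\{1,\hd K\}$, then
$$\hd\{\la:\hd P_\la K<u\}\le\max\{0,2u-\hd K\}.$$
\end{theorem}

\begin{theorem}[{Besicovitch, see \cite[Chapter 6]{Fa2}}]\label{thm Besicovitch}
Let $K\subset\R^2$ be compact with $\cH^1(K)<\infty$. If both coordinate projections of $K$ have zero length, then $P_\la K$ has zero length for almost every $\la$.
\end{theorem}

We also use the mass distribution principle: if a set carries a probability measure giving mass $\lesssim r^t$ to every ball of small radius $r$, then it has Hausdorff dimension at least $t$.

\section{Examples}\label{section examples}

\subsection{Unions of arithmetic progressions}\label{sub unions}

Fix $\al,\be\in(0,1)$ and sequences of integers with
$$N_1\ge2,\qquad N_n\ge N_{n-1}^{\,n},\qquad a_n\ge N_n^{1-\al},\qquad b_n\ge N_n^{1-\be}.$$
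Let $E=\bigcup_nE_n$ and $F=\bigcup_nF_n$, where
$$E_n=N_n^2+\big(a_n\Z\cap[0,N_n)\big),\qquad F_n=N_n^2+\big(b_n\Z\cap[0,N_n)\big).$$
For every interval $I$ we have $|E_n\cap I|\le1+\min\{|I|,N_n\}/a_n\le2|I|^\al$. An interval that meets $E_n$ and an earlier block has length $\gtrsim N_n^2$, while $|E_1\cup\cdots\cup E_n|\lesssim N_n^\al$. The same holds for $F$, thus
\begin{equation}\label{eq upper regular}
|E\cap I|\lesssim|I|^\al\quad\text{and}\quad|F\cap I|\lesssim|I|^\be.
\end{equation}
The next lemma reduces the study of $E+\fl{\la F}$ to that of the diagonal blocks $E_n+\fl{\la F_n}$.

\begin{lemma}\label{lemma blocks}
\begin{enumerate}[(a)]
\item Let $S_n\subset\Z$ be finite sets. Assume that, uniformly for large $n$, we have $|x|\sim N_n^2$ for all $x\in S_n$ and $|S_n\cap I|\lesssim|I|^v$ for all intervals $I$. Then $D(\bigcup_nS_n)\le v$.
\item If $\la\ne0$, then $D\big(\bigcup_{i\ne j}(E_i+\fl{\la F_j})\big)\le\max\{\al,\be\}$.
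\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $n$ is large and $I$ meets both $S_n$ and an earlier set, then $|I|\gtrsim N_n^2\ge2^n$. So $I$ meets $O(\log(2|I|))$ of the sets, and contains $\lesssim|I|^v\log(2|I|)$ points of their union.

(b) Let $F_{<n}=\bigcup_{j<n}F_j$ and $S_n=E_n+\fl{\la F_{<n}}$. Fix $\ve\in(0,1)$. For large $n$ we have $F_{<n}\subset[1,2N_{n-1}^2]\subset[1,a_n^\ve]$. If $|I|\ge a_n$, then
$$|S_n\cap I|\lesssim|F_{<n}|\,|I|^\al\le|I|^{\al+\ve}.$$
If $|I|<a_n$, then only $O(1)$ of the sets $e+\fl{\la F_{<n}}$, $e\in E_n$, meet $I$. By \eqref{eq upper regular}, each of them has $\lesssim|I|^\be$ points in $I$. Now apply (a) and let $\ve\to0$. The terms with $i<j$ are treated in the same way, with $b_n$ in place of $a_n$.
\end{proof}

The exceptional parameters will be produced by the following standard construction.

\begin{lemma}\label{lemma cantor}
Let $N_n=2^{n!}$, $\de_n=1/N_n$, $0<t<\ell$ and $\rho_n\sim\de_n^{t/\ell}$. Let $\Gamma_n\subset\R^\ell$. Assume that, for large $n$, every cube $J\subset[1,2]^\ell$ of side $\de_{n-1}/2$ contains $\gtrsim(\de_{n-1}/\rho_n)^\ell/\log N_n$ points of $\Gamma_n$ at mutual distances at least $\rho_n$. Then
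$$\hd\{\la\in[1,2]^\ell:\operatorname{dist}(\la,\Gamma_n)\le\de_n\text{ for all large }n\}\ge t.$$
\end{lemma}

\begin{proof}
Start at a large level $n_0$ with one closed cube of side $\de_{n_0}$. Given a cube of level $n-1$, apply the hypothesis to the concentric cube of half its side, and select
$$k_n\sim(\de_{n-1}/\rho_n)^\ell/\log N_n=N_n^{t+o(1)}$$
of the points. The closed cubes of side $\de_n$ centered at these points are the cubes of level $n$. They are disjoint because $\de_n=o(\rho_n)$. Dividing the mass equally at each step, we get a probability measure on the set in question. It gives mass $\mu_n=\mu_{n-1}/k_n\le\de_n^{t+o(1)}$ to each cube of level $n$.

A ball of radius $r\in[\de_n,\de_{n-1})$ meets $O(1)$ cubes of level $n-1$, hence $\lesssim1+(r/\rho_n)^\ell$ cubes of level $n$. Since $\log N_n=N_{n-1}^{o(1)}$, for each $\ve\in(0,t)$ its mass is
$$\lesssim\mu_n+\mu_{n-1}\Big(\frac r{\de_{n-1}}\Big)^\ell\log N_n\lesssim\de_n^{t-\ve}+\de_{n-1}^{t-\ve}\Big(\frac r{\de_{n-1}}\Big)^\ell\lesssim r^{t-\ve}.\qedhere$$
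\end{proof}

\subsection{The lower bound in Theorem \ref{thm sharp}}\label{sub sharp}

In \S\ref{sub unions}, take $N_n=2^{n!}$, $a_n=\lceil N_n^{1-\al}\rceil$ and $b_n=\lceil N_n^{1-\be}\rceil$. Then $|E_n|\ge N_n^\al/2$ and $|F_n|\ge N_n^\be/2$. Together with \eqref{eq upper regular}, this shows that $E,F$ are regular and compatible, of dimensions $\al,\be$.

Fix $v$ with $\max\{\al,\be\}<v<\min\{1,s\}$, and let $t=2v-s\in(0,1)$. We drop the index $n$ from $N_n,a_n,b_n$. Let $T=N^{v-\al}$ and
$$\Gamma_n=\Big\{\frac{ap}{bq}:q\in[T,2T]\text{ prime},\ p\in\N,\ q\nmid p\Big\}.$$
Distinct pairs $(p,q)$ give points at distance at least $\rho_n=a/(4bT^2)\sim N^{-t}$. Let $J\subset[1,2]$ have length $\de_{n-1}/2$. There are $\gtrsim T/\log N$ choices of $q$. For each of them, the condition $ap/(bq)\in J$ places $p$ in an interval of length $\sim\de_{n-1}N^{v-\be}$, which tends to infinity. Thus $|\Gamma_n\cap J|\gtrsim\de_{n-1}N^t/\log N$, and Lemma \ref{lemma cantor} gives a set of parameters of Hausdorff dimension at least $t$.

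Let $\la$ belong to this set. For large $n$, choose $p,q$ with $|\la-ap/(bq)|\le1/N$. If $0\le jb<N$, then
$$(N^2+ia)+\la(N^2+jb)=(1+\la)N^2+\frac aq(iq+jp)+\theta,\qquad|\theta|\le1.$$
So $S_n=E_n+\fl{\la F_n}$ lies within distance $2$ of a progression of step $a/q\ge N^{1-v}/2$. As $S_n$ has diameter $\lesssim N$,
\begin{equation}\label{eq resonance}
|S_n\cap I|\lesssim1+\frac{\min\{|I|,N\}}{N^{1-v}}\lesssim|I|^v.
\end{equation}
By Lemma \ref{lemma blocks}, $D(E+\fl{\la F})\le v$. The sets $E,F$ do not depend on $v$. Letting $v$ increase to $u$, we conclude that
$$\hd\{\la:D(E+\fl{\la F})<u\}\ge2u-s.$$

\subsection{Sublinear growth is not enough}\label{sub sublinear}

Let $\varphi(N)\to\infty$, as slowly as we wish. We construct $E,F$ such that $|(E\times F)\cap Q|\ge\|Q\|/\varphi(\|Q\|)$ for arbitrarily large squares $Q$, and yet $d^*(E+\fl{\la F})=0$ for almost every $\la$.

In \S\ref{sub unions}, take $\al=\be=\frac12$, perfect squares $N_n$ with $\varphi(N_n)\ge n^3$, and $a_n=n^3\sqrt{N_n}$, $b_n=\sqrt{N_n}$. Then $|E_n||F_n|\ge N_n/n^3\ge N_n/\varphi(N_n)$.

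Fix $R\ge1$ and consider the $\la$ with $1/R\le|\la|\le R$ such that $|ia_n+\la jb_n|\le n$ for some $(i,j)\ne(0,0)$ with $|j|b_n<N_n$. For large $n$ this forces $j\ne0$ and $0<|i|\le2R|j|b_n/a_n$. Each pair $(i,j)$ accounts for an interval of length $2n/(|j|b_n)$, so these parameters have measure
$$\lesssim\frac{RnN_n}{a_nb_n}=\frac R{n^2}.$$
By the Borel--Cantelli lemma, for almost every $\la$ and all large $n$ the points of $E_n+\fl{\la F_n}$ are at mutual distances at least $n-1$. For $\la\ne-1$ the distances between these blocks also tend to infinity, so their union has zero upper Banach density. By Lemma \ref{lemma blocks}(b), the rest of $E+\fl{\la F}$ has dimension at most $\frac12$.

\subsection{The exponent in Theorem \ref{thm projections}}\label{sub higher}

First let $m=1$, so that $d=\ell+1$, and let $1\le s<d$. Put $N_n=2^{n!}$, $a_n=\lceil N_n^{1-s/d}\rceil$ and
$$A=\bigcup_nA_n,\qquad A_n=(N_n^2,0,\ldots,0)+\big(a_n\Z^d\cap[0,N_n)^d\big).$$
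Then $H_s(A)>0$. Fix $0<\tau<d-s$, and let $T=N_n^{\tau/d}$, $\rho_n=T^{-d/\ell}=\de_n^{\tau/\ell}$ and $\Gamma_n=\{p/q:p\in\Z^\ell,\ 1\le q\le T\}$.

Let $J$ be a cube of side $\de=\de_{n-1}/2$, and $J'$ the concentric cube of half its side. By Dirichlet's theorem, each $\la\in J'$ satisfies $|q\la-p|\le T^{-1/\ell}$ for some $p\in\Z^\ell$ and $1\le q\le T$. A given $q$ serves a subset of $J'$ of measure $\lesssim(\de^\ell+q^{-\ell})/T$. So the values $q\le cT$ serve a set of measure $\lesssim c\de^\ell+T^{-1}\log T$, which is less than half of $J'$ if $c$ is a small constant and $n$ is large. The other points of $J'$ are within distance $\rho_n/c=o(\de)$ of $\Gamma_n\cap J$. Thus a maximal $\rho_n$-separated subset of $\Gamma_n\cap J$ has $\gtrsim(\de/\rho_n)^\ell$ points, and Lemma \ref{lemma cantor} gives a set of parameters of dimension at least $\tau$.

If $|\la-p/q|\le1/N_n$ with $q\le T$, then $P_\la A_n$ lies within distance $\ell$ of a progression of step $a_n/q\ge N_n^{(d-s-\tau)/d}$. As in \eqref{eq resonance}, Lemma \ref{lemma blocks}(a) gives $D(\fl{P_\la A})<1$ for all the parameters just found. Letting $\tau\to d-s$, the set of $\la$ with $d^*(\fl{P_\la A})=0$ has dimension at least $d-s$.

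For general $m\le s<d$, let $A'\subset\Z^{1+\ell}$ be the above set for the exponent $s-m+1$, and let $A=\{(x,y)\in\Z^m\times\Z^\ell:(x_1,y)\in A'\}$. Then $H_s(A)>0$ and $\fl{P_MA}\subset\fl{P_\la A'}\times\Z^{m-1}$, where $\la$ is the first row of $M$. The other rows are free, so $d^*(\fl{P_MA})=0$ on a set of dimension at least $(m-1)\ell+(d-s)=m\ell+m-s$.

\section{Gaps and energy}\label{section gaps}

Let $\Lambda_R$ be the set of $m\times\ell$ matrices with $|M|\le R$. In this section the implied constants depend only on $m$, $\ell$ and $R$. Define the {\it energy} of a real function $f\in C_c^\infty(\R^m)$ by
$$\cE(f)=\int_{\R^m}|\widehat f(\xi)|^2|\xi|^\ell\,d\xi.$$

\subsection{Functions with gaps}

We begin with an inequality of Poincar\'e type.

\begin{lemma}\label{lemma gaps}
Let $L\ge2$. Assume that $\R^m$ is partitioned into cubes of side $L$, each containing a cube of side $\frac12$ on which $f$ vanishes. Then
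$$\int f^2\lesssim(L^m\log L)^\ell\,\cE(f).$$
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(2L)\rceil$ and $r_j=\min\{2^{j-1},L\}$ for $0\le j\le J$. For each cube $W$ of the partition, choose cubes $W_0\subset W_1\subset\cdots\subset W_J=W$ such that $W_j$ has side $r_j$ and $f=0$ on $W_0$. Let $f_j$ be the mean of $f$ on $W_j$, and let
$$\omega_j(W)=r_j^{-2m}\int_{W_j}\int_{W_j}|f(x)-f(y)|^2\,dx\,dy.$$
By the Cauchy--Schwarz inequality,
$$|f_j-f_{j-1}|^2\le2^m\omega_j(W)\qquad\text{and}\qquad\int_W|f-f_J|^2\le L^m\omega_J(W).$$
Because $f_0=0$, we have $f_J^2\le J\sum_{j=1}^J|f_j-f_{j-1}|^2$, thus
\begin{equation}\label{eq local}
\int_Wf^2\lesssim L^mJ\sum_{j=1}^J\omega_j(W).
\end{equation}
For fixed $j$ the cubes $W_j$ are disjoint, so Plancherel's theorem gives
\begin{align*}
\sum_W\omega_j(W)&\le r_j^{-2m}\int_{|h|\le r_j}\int_{\R^m}|f(x+h)-f(x)|^2\,dx\,dh\\
&\lesssim r_j^{-m}\int|\widehat f(\xi)|^2\min\{1,r_j|\xi|\}^2\,d\xi.
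\end{align*}
For $j\ge1$ we have $r_j^{-m}\le r_j^{-1}$. Summing two geometric series, we get
$$\sum_{j=1}^Jr_j^{-1}\min\{1,r_j|\xi|\}^2\lesssim|\xi|.$$
Now sum \eqref{eq local} over $W$ and apply H\"older's inequality:
$$\int f^2\lesssim L^m\log L\int|\widehat f(\xi)|^2|\xi|\,d\xi\le L^m\log L\,\Big(\int f^2\Big)^{1-1/\ell}\cE(f)^{1/\ell}.$$
This rearranges to the claim.
\end{proof}

\subsection{The mean energy of a projection}

Fix a smooth $\psi\ge0$, supported in $[-\frac18,\frac18]^m$, with $\int\psi=1$. Given a finite set $B\subset\Z^d$, let
$$f_M(w)=\sum_{b\in B}\psi(w-P_Mb).$$
The next estimate requires nothing about the distribution of $B$.

\begin{lemma}\label{lemma mean}
$\displaystyle\int_{\Lambda_R}\cE(f_M)\,dM\lesssim|B|$.
\end{lemma}

\begin{proof}
Let
$$\Phi(\xi,\eta)=\sum_{(x,y)\in B}e^{-2\pi i(x\cdot\xi+y\cdot\eta)},\qquad G(\xi)=\int_{[0,1]^\ell}|\Phi(\xi,\eta)|^2\,d\eta.$$
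The function $\Phi$ is $\Z^d$-periodic, and $\int_{[0,1]^m}G=|B|$ by Parseval's identity. If $M_1,\ldots,M_m$ are the rows of $M$, then
$$\widehat{f_M}(\xi)=\widehat\psi(\xi)\,\Phi(\xi,\xi_1M_1+\cdots+\xi_mM_m).$$
Fix $\xi\ne0$ and an index $j$ with $|\xi_j|=|\xi|$. When $M_j$ runs over $[-R,R]^\ell$ and the other rows are fixed, the second argument of $\Phi$ runs over a cube of side $2R|\xi|$, with Jacobian $|\xi|^\ell$. By periodicity,
$$|\xi|^\ell\int_{\Lambda_R}|\widehat{f_M}(\xi)|^2\,dM\lesssim|\widehat\psi(\xi)|^2(1+|\xi|)^\ell\,G(\xi).$$
Since $G$ is periodic and $\widehat\psi$ decays rapidly, the right-hand side has integral $\lesssim|B|$.
\end{proof}

\subsection{Parameters with gaps}

A parameter whose projection has gaps forces large energy on a whole neighborhood of size $1/N$. This lets us bound covering numbers, and not only Lebesgue measure.

\begin{proposition}\label{prop key}
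Let $B\ne\emptyset$ be a subset of a cube of $\Z^d$ of side $N$, let $L\ge2$ be an integer and $V>0$. Let $X$ be the set of $M\in\Lambda_R$ such that $\fl{P_MB}$ has at most $V$ elements and contains no cube of side $L$. Then $X$ can be covered by
$$\lesssim(L^m\log L)^\ell\,\frac{N^{m\ell}\,V}{|B|}$$
cubes of side $1/N$.
\end{proposition}

\begin{proof}
Write $\kappa=(L^m\log L)^\ell$ and fix $(x_0,y_0)\in B$. Let $M\in X$ and $|M'-M|\le1/(8\ell N)$, and put $w_0=(M'-M)y_0$. For $b=(x,y)\in B$,
$$|P_{M'}b-P_Mb-w_0|=|(M'-M)(y-y_0)|\le\tfrac18.$$
Thus $f_{M'}$ is supported in $w_0+P_MB+[-\frac14,\frac14]^m$. This has two consequences.
\begin{enumerate}[$\bullet$]
\item The support of $f_{M'}$ has volume at most $(3/2)^mV$. By the Cauchy--Schwarz inequality, $|B|^2=(\int f_{M'})^2\lesssim V\int f_{M'}^2$.
\item If $z\in\Z^m\setminus\fl{P_MB}$, then $f_{M'}$ vanishes on $w_0+z+[\frac14,\frac34)^m$. Every cube of $\Z^m$ of side $L$ contains such a $z$. So Lemma \ref{lemma gaps} applies to $f_{M'}$ and the partition $\{w_0+Lj+[0,L)^m\}_{j\in\Z^m}$.
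\end{enumerate}
It follows that $\cE(f_{M'})\gtrsim|B|^2/(\kappa V)$.

Let $X_0$ be a maximal $1/(2N)$-separated subset of $X$. The cubes of side $1/N$ centered at its points cover $X$, and the cubes $\{M':|M'-M|\le1/(8\ell N)\}$, $M\in X_0$, are disjoint subsets of $\Lambda_{R+1}$. By Lemma \ref{lemma mean},
$$|X_0|\,N^{-m\ell}\,\frac{|B|^2}{\kappa V}\lesssim\int_{\Lambda_{R+1}}\cE(f_{M'})\,dM'\lesssim|B|.\qedhere$$
\end{proof}

\section{Proofs}\label{section proofs}

\subsection{Proof of Theorem \ref{thm projections}}\label{sub proof projections}

Choose cubes $Q_n$ of sides $N_n\to\infty$ such that the sets $B_n=A\cap Q_n$ satisfy
\begin{equation}\label{eq blocks}
\gamma:=\liminf_{n\to\infty}\frac{|B_n|}{N_n^s}>0.
\end{equation}
If $H_s(A)=\infty$, choose them with $\gamma=\infty$. For integers $R\ge1$ and $L\ge2$, let
\begin{align*}
X_{R,L}&=\{M\in\Lambda_R:\fl{P_MA}\text{ contains no cube of side }L\},\\
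X_{R,L}(\ve,n_0)&=\{M\in X_{R,L}:|\fl{P_MB_n}|\le\ve N_n^m\text{ for all }n\ge n_0\}.
\end{align*}
These sets are Borel, because they are defined by countably many conditions of the form $\fl{P_Ma}=z$. By Proposition \ref{prop key}, for every large $n$ the set $X_{R,L}(\ve,n_0)$ is covered by at most $C\ve N_n^{t+s}/|B_n|$ cubes of side $1/N_n$. Here and below $C$ depends only on $m,\ell,R,L$. Letting $n\to\infty$,
\begin{equation}\label{eq measure}
\cH^t(X_{R,L}(\ve,n_0))\le C\ve/\gamma.
\end{equation}
We use this twice, first with $\ve$ large and then with $\ve$ small.\\

\noindent{\bf Part 1.} Thickness: for $M\in\Lambda_R$, the set $\fl{P_MB_n}$ has diameter $\lesssim N_n$. So $X_{R,L}=X_{R,L}(\ve,1)$ when $\ve$ is a large constant. By \eqref{eq measure}, $\cH^t(X_{R,L})$ is finite, and it is zero if $\gamma=\infty$. The set of $M$ for which $\fl{P_MA}$ is not thick is the countable union of the $X_{R,L}$. This proves (b).\\

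\noindent{\bf Part 2.} Density: the sets $X_{R,L}(\ve,n_0)$ increase with $n_0$, so their union also satisfies \eqref{eq measure}. Letting $\ve\to0$, and then taking the union over $R$ and $L$, we get
\begin{equation}\label{eq dichotomy}
\cH^t\big\{M:\fl{P_MA}\text{ is not thick and }|\fl{P_MB_n}|=o(N_n^m)\big\}=0.
\end{equation}
If $d^*(\fl{P_MA})=0$, then $\fl{P_MA}$ is not thick, and its subset $\fl{P_MB_n}$, of diameter $\lesssim N_n$, has $o(N_n^m)$ elements. So $M$ belongs to the set in \eqref{eq dichotomy}. This proves (a).\qed

\begin{remark}
The intervals have polynomial length. Let $m=1$, $s>1$ and $L_n=\fl{N_n^{(s-1)/\ell}(\log N_n)^{-2}}$. By Proposition \ref{prop key}, the set of $M\in\Lambda_R$ for which $\fl{P_MB_n}$ contains no interval of length $L_n$ has Lebesgue measure $\lesssim(\log N_n)^{-\ell}$, which tends to zero. Thus, for almost every $M$, the set $\fl{P_MB_n}$ contains $L_n$ consecutive integers for infinitely many $n$.
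\end{remark}

\subsection{Proof of Theorems \ref{main thm} and \ref{thm sharp}}

Because $E\subset\Z$, we have $E+\fl{\la F}=\fl{P_\la(E\times F)}$. So parts (b) and (c) of Theorem \ref{main thm} are the case $m=\ell=1$ of Theorem \ref{thm projections}. For part (a), we build one compact set that controls all projections at once. A related comparison between the counting dimension and a covering dimension is \cite[Theorem A]{Gl}.

\begin{proposition}\label{prop transfer}
Let $A\subset\Z^d$ with $D(A)>0$. There is a compact set $K\subset\R^d$ such that $\hd K\ge D(A)$ and $\hd P_MK\le D(\fl{P_MA})$ for every $M$.
\end{proposition}

\begin{proof}
Let $0<\sigma_1<\sigma_2<\cdots$ tend to $D(A)$. For each $n$, the ratio $|A\cap Q|/\|Q\|^{\sigma_n}$ is unbounded. Take a cube where it is very large, and let $Q_n$ maximize it among the subcubes of that cube. Let $N_n=\|Q_n\|$. The ratio for $Q_n$ is at most $N_n^d$, so we can arrange that $N_n\ge2(N_1\cdots N_{n-1})^n$. Translate $A\cap Q_n$ to a set $B_n\subset\{0,\ldots,N_n-1\}^d$. Then $|B_n|\ge N_n^{\sigma_n}$ and, by maximality,
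\begin{equation}\label{eq frostman}
|B_n\cap Q|\le(\|Q\|/N_n)^{\sigma_n}|B_n|\quad\text{for every cube $Q$ with }\|Q\|\le N_n.
\end{equation}
Put $\de_n=(N_1\cdots N_n)^{-1}$ and
$$K=\Big\{\sum_{n\ge1}\de_nb_n:b_n\in B_n\Big\}.$$
This set is compact, and each tail $\sum_{j>n}\de_jb_j$ lies in $[0,\de_n]^d$.

Let $\mu$ be the measure on $K$ obtained by choosing the $b_n$ independently and uniformly. Consider a ball $U$ of radius $r\in[\de_n,\de_{n-1})$. The partial sum $\sum_{j<n}\de_jb_j$ lies in $\de_{n-1}\Z^d$ and determines $b_1,\ldots,b_{n-1}$, so for points of $U$ there are $O(1)$ choices of these digits. For each choice, $b_n$ lies in one of $O(1)$ cubes of side $\fl{r/\de_n}$. By \eqref{eq frostman}, for each $\sigma<D(A)$,
$$\mu(U)\lesssim\Big(\frac r{\de_{n-1}}\Big)^{\sigma_n}\prod_{j<n}N_j^{-\sigma_j}\lesssim r^\sigma,$$
with a constant that depends on $\sigma$. Thus $\hd K\ge D(A)$.

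Now fix $M$ and $v>D(\fl{P_MA})$. The set $P_M(A\cap Q_n)$ has diameter $\lesssim N_n$, so it is covered by $\lesssim N_n^v$ unit cubes, and so is its translate $P_MB_n$. There are at most $\de_{n-1}^{-d}\le N_n^{d/n}$ choices of $b_1,\ldots,b_{n-1}$. Hence $P_MK$ is covered by $\lesssim N_n^{v+d/n}\le\de_n^{-v-d/n}$ cubes of side $\de_n$. Letting $n\to\infty$ gives $\hd P_MK\le v$.
\end{proof}

Apply the proposition to $A=E\times F$, which has $D(A)\ge s$. Then $\hd K\ge s$ and
$$\{\la:D(E+\fl{\la F})<u\}\subset\{\la:\hd P_\la K<u\}.$$
By Theorem \ref{thm RW}, the last set has dimension at most $\max\{0,2u-s\}$. This proves Theorem \ref{main thm}(a). It also gives the upper bound in Theorem \ref{thm sharp}, whose lower bound was proved in \S\ref{sub sharp}.\qed

\subsection{Proof of Theorem \ref{thm polynomial}}

For a small $c>0$ and large $N$, the values $p_i(n)$ with $1\le n\le cN^{1/d_i}$ lie in an interval of length $N$, and each value is taken at most $d_i$ times. So for {\it every} large $N$ some interval of length $N$ contains $\gtrsim N^{1/d_i}$ elements of $E_i$.\\

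\noindent{\bf Part 1.} $s\ge1$: the set $A=E_0\times\cdots\times E_k$ has $H_s(A)>0$, and $\fl{P_\la A}$ lies within distance $k$ of $S_\la$. Thus $d^*(S_\la)=0$ implies $d^*(\fl{P_\la A})=0$. By Theorem \ref{thm projections}(a), these parameters have zero $\cH^{k+1-s}$-measure. Since $k+1-s\le k$, they also have zero Lebesgue measure.\\

\noindent{\bf Part 2.} $s>1$: let $S'=E_0+\fl{\la_1E_1}+\cdots+\fl{\la_{k-1}E_{k-1}}$. By \cite[Theorem 1.1]{LM}, we have $D(S')\ge\min\{1,s-\frac1{d_k}\}$ for almost every $(\la_1,\ldots,\la_{k-1})$; for $k=1$ this is just $D(E_0)\ge\frac1{d_0}$. For these parameters $D(S')+\frac1{d_k}>1$. The lower bound for $E_k$ holds at every large scale, so $H_{s'}(S'\times E_k)>0$ for some $s'>1$. By Theorem \ref{main thm}(c), $S_\la=S'+\fl{\la_kE_k}$ is thick for almost every $\la_k$. The set of $\la$ for which $S_\la$ is thick is Borel, and Fubini's theorem concludes the proof.\qed

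\subsection{Cantor sets at the critical dimension}

When $s=1$, equality \eqref{eq dichotomy} says that for almost every $\la$ a sum that is small at the macroscopic scale must be thick. So the theorem of Besicovitch, which is the obstruction in $\R$, produces long intervals in $\Z$.

\begin{proposition}\label{prop cantor}
Let $\al,\be>0$ with $\al+\be=1$, and let $I_n,J_n$ be intervals of length $N_n\to\infty$ with $|E\cap I_n|\gtrsim N_n^\al$ and $|F\cap J_n|\gtrsim N_n^\be$. Assume that, for $1\le r\le N_n$, the sets $E\cap I_n$ and $F\cap J_n$ are covered by $\lesssim(N_n/r)^\al$ and $\lesssim(N_n/r)^\be$ intervals of length $r$, respectively. Then $E+\fl{\la F}$ is thick for almost every $\la$.
\end{proposition}

\begin{proof}
The sets $B_n=(E\cap I_n)\times(F\cap J_n)$ satisfy \eqref{eq blocks} with $s=1$. Translate them and divide by $N_n$, so that they lie in $[0,1]^2$. After passing to a subsequence, these rescaled sets converge in the Hausdorff metric to a compact set $K=K_1\times K_2$. For $0<r\le1$, the sets $K_1$ and $K_2$ are covered by $\lesssim r^{-\al}$ and $\lesssim r^{-\be}$ intervals of length $r$. Thus $\cH^1(K)<\infty$, and $K_1,K_2$ have zero length.

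By Theorem \ref{thm Besicovitch}, $P_\la K$ is a compact null set for almost every $\la$. Fix such a $\la$. For each $\ve>0$ and all large $n$, a translate of $N_n^{-1}(\fl{P_\la B_n}+[0,1))$ lies in the $\ve$-neighborhood of $P_\la K$, whose length tends to zero with $\ve$. So $|\fl{P_\la B_n}|=o(N_n)$, and \eqref{eq dichotomy} applies.
\end{proof}

For instance, let $E$ consist of the nonnegative integers whose digits in base $a$ belong to a set $\mathcal D$, where $0\in\mathcal D$ and $1<|\mathcal D|<a$. It satisfies the hypotheses with $I_n=[0,n)$ and $\al=\log|\mathcal D|/\log a$. In particular, for $a=4$ and $\mathcal D=\{0,1\}$, the set $E+\fl{\la E}$ contains arbitrarily long intervals for almost every $\la$, although the corresponding sums of real Cantor sets are almost all null.

\section{Concluding remarks}\label{section remarks}

We have not been able to decide the following question. Let $E,F$ be regular and compatible, with $D(E)+D(F)=1$ and $0<D(E)<1$. Is $E+\fl{\la F}$ thick for almost every $\la$? Theorem \ref{main thm} gives positive upper Banach density, and Proposition \ref{prop cantor} gives thickness for Cantor sets, but that proposition does not cover the squares.

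The difficulty has a geometric form. If $B$ has $n=cN$ points in a square of side $N$ and $\fl{P_\la B}$ contains $L$ consecutive integers, then, after rescaling to the unit square, $L$ of the $n$ points lie in a strip of width $cL/n$. The constant $c$ may be arbitrarily small. So the question is a version, for Cartesian products and oblique strips, of the Motzkin--Schmidt problem, which for general point sets is open even for three points \cite{BG}.

Proposition \ref{prop transfer} holds in every dimension, so any bound for the exceptional set of Euclidean projections of compact sets, in terms of Hausdorff dimension, passes to the counting dimension. For three or more summands we do not know the optimal analogue of Theorem \ref{main thm}(a).

Finally, the sets of Theorem \ref{thm sharp} are large only along a sparse sequence of scales. It would be interesting to know whether the bound $2u-s$ can be improved for sets that are large at every scale, which are called universal in \cite{LM}.

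\end{document}
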